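\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}

\begin{document}

\title[Small multiplicities and normal Sylow $2$-subgroups]
{Even character degrees, small multiplicities,\\
and normal Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hung and Tiep strengthened the normality part of the It\^{o}-Michler
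theorem for the prime $2$: a finite group has a normal Sylow
$2$-subgroup whenever its irreducible characters of degree $1$ or of
even degree have average degree below $4/3$. We give a short proof of
their theorem. An elementary bound on multiplicities takes the place
of the extendibility theorem on which the original proof rests, and
solvability does not have to be proved first. The classification of
finite simple groups is still used, together with textbook facts
about these groups.
\end{abstract}

\maketitle

\section{Introduction}

By the It\^{o}-Michler theorem \cite{Ito,Michler}, a finite group
whose irreducible character degrees are all odd has a normal abelian
Sylow $2$-subgroup. Hung and Tiep \cite{HT} discovered that normality
survives when even degrees do occur, provided that there are enough
linear characters. For a finite group $G$, put
\[
\Irr_2(G):=\{\chi\in\Irr(G)\mid \chi(1)=1\text{ or }2\mid\chi(1)\}
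\]
and
\[
\acd_2(G):=\frac{1}{|\Irr_2(G)|}\sum_{\chi\in\Irr_2(G)}\chi(1).
\]
The purpose of this paper is to give a simpler proof of their main
result \cite[Theorem~1.1]{HT}.

\begin{theorem}[Hung-Tiep]\label{main}
A finite group $G$ with $\acd_2(G)<4/3$ has a normal Sylow
$2$-subgroup.
\end{theorem}

Let $n_d(G)$ be the number of irreducible characters of $G$ of degree
$d$. We derive Theorem~\ref{main} from the following inequality,
which is implicit in the arguments of \cite{HT}.

\begin{theorem}\label{count}
If a finite group $G$ has no normal Sylow $2$-subgroup, then
$n_1(G)\leq d\,n_d(G)$ for some even integer $d\geq 2$.
\end{theorem}

\noindent Both theorems are sharp for $\Sy_3$.

The proof in \cite{HT} first shows that $G$ is solvable. The main
ingredient is that every nonabelian simple group $S$ has an
irreducible character of even degree which extends to its inertia
group in $\Aut(S)$. This is verified family by family, using among
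other things the permutation characters of small rank in \cite{DNT}
and the characters constructed by Deligne-Lusztig theory in
\cite{MT}. The sequel \cite{HT2} treats odd primes by the same
strategy and quotes \cite{HT} for the prime $2$. The related
normality criterion of Malle and Navarro \cite{MN}, which concerns the
permutation character on the cosets of a Sylow subgroup, has recently
been refined in \cite{DTZ}, again through extendibility and
Deligne-Lusztig theory.

Our observation is that extendibility is not needed. Suppose that
$N\unlhd G$ lies in $G'$, and that $\chi\in\Irr(G)$ lies over
$\varphi\in\Irr(N)$. The inequality of Theorem~\ref{count}, with
$d=\chi(1)$, already follows from
\[
[\chi_N,\varphi]\leq\varphi(1),
\]
see Lemma~\ref{twist}. This condition is automatic when $\chi$ is a
constituent of a permutation character for an action in which $N$ is
transitive. For abelian $N$ we use the action on the cosets of a
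complement. For groups of Lie type we use the action on the Borel
subgroups, except in odd characteristic and rank one. For those
groups, and for the alternating and sporadic groups, the condition
holds just because the outer automorphism group is small. We never
have to determine how an outer automorphism acts on a character of a
simple group.

None of the results quoted above, including the It\^{o}-Michler
theorem, is used in the proof. We do keep several ideas from
\cite{HT}: induction on a minimal normal subgroup inside $G'$, the
Frattini argument, multiplication by linear characters, and the
choice of characters for alternating groups and in characteristic
$2$. Permutation characters of $\Aut(S)$ were already used in
\cite{DNT,HT}, for their constituents of multiplicity one. We do not
reprove the further results of \cite{HT} on solvability and on real
characters.

Section~\ref{section-simple} deals with simple groups and nonabelian
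minimal normal subgroups. Theorems~\ref{main} and \ref{count} follow
in Section~\ref{section-main}.

\section{Characters of even degree and small multiplicity}
\label{section-simple}

Our notation is that of \cite{Isaacs}. In particular, $[\alpha,\beta]$
is the inner product of characters, and $\alpha_H$ and $\alpha^G$
denote restriction and induction. We write $\nu$ for the
Frobenius-Schur indicator, extended linearly to all characters.

For $n\geq4$, the irreducible characters of $\Sy_n$ labeled by
$(n-2,2)$ and $(n-2,1^2)$ have the consecutive degrees $n(n-3)/2$ and
$(n-1)(n-2)/2$. For $n\geq7$ these partitions are not self-conjugate,
so the characters remain irreducible on $\Al_n$. Since $\Sy_3$ has an
irreducible character of degree $2$, we see that $\Sy_n$ for $n\geq3$
and $\Al_n$ for $n\geq7$ have irreducible characters of even degree.

Let $S$ be a simple group of Lie type in characteristic $p$. Here we
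count the Tits group with the sporadic groups, and we regard
$\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$
and $\SL_2(8)$. Let $U$ be a Sylow $p$-subgroup of $S$, let
$B=\bN_S(U)=U\rtimes T$ be the corresponding Borel subgroup, and let
$W$ be the Weyl group of the $BN$-pair. By the \emph{rank} of $S$ we
mean that of $W$. The Bruhat decomposition says that $S$ is the
disjoint union of the double cosets $BwB=UwB$ with $w\in W$. We refer
to \cite{Carter} for this structure, and to \cite{Atlas} for the
orders of outer automorphism groups.

The following lemma is not new. It can be read off from the known
degrees of unipotent characters, whose parity is studied in depth in
\cite{MS}, and the reality assertion in its proof goes back to the
work of Benson and Curtis \cite{BC}. We give an argument that needs no
degree formulas for $S$.

\begin{lemma}\label{borel}
If $p$ is odd and $S$ has rank at least $2$, then $\pi:=(1_B)^S$ has
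an irreducible constituent of even degree.
\end{lemma}

\begin{proof}
Write $\pi=\sum_\theta m_\theta\theta$, where $\theta$ runs over the
irreducible constituents. Tits' deformation theorem
\cite[\S68]{CR} states that the endomorphism algebra of the
permutation module $\CC[S/B]$ is isomorphic to $\CC W$. Thus the list
of the multiplicities $m_\theta$ is the list of the degrees $\xi(1)$,
$\xi\in\Irr(W)$. As $p$ is odd, $W$ is an irreducible
crystallographic reflection group.

\smallskip
(i) \emph{Every $\theta$ is real-valued.} The indicator of a
transitive permutation character is the number of self-paired
orbitals. For $\pi$ this is the number of double cosets with
$BwB=Bw^{-1}B$. All representations of $W$ are realizable over $\QQ$
\cite[Theorem~6.3.8]{GP}, so the Frobenius-Schur count of involutions
\cite[Corollary~4.6]{Isaacs} gives
\[
\sum_\theta m_\theta\nu(\theta)=|\{w\in W\mid w^2=1\}|
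=\sum_{\xi\in\Irr(W)}\xi(1)=\sum_\theta m_\theta .
\]
Hence $\nu(\theta)=1$ for every $\theta$.

\smallskip
(ii) \emph{We have $\theta(1)\equiv m_\theta\pmod 2$.} Since $|U|$ is
odd, $1_U$ is the only real-valued irreducible character of $U$. By
(i), the other constituents of $\theta_U$ come in complex conjugate
pairs, and so $\theta(1)\equiv[\theta_U,1_U]\pmod2$. The groups $U$
and $B$ have the same orbits on $S/B$, because $UwB=BwB$. They
therefore fix the same vectors in $\CC[S/B]$, and hence in each of its
submodules. It follows that $[\theta_U,1_U]=[\theta_B,1_B]=m_\theta$.

\smallskip
(iii) \emph{Some $m_\theta$ is even.} We need a character
$\xi\in\Irr(W)$ of even degree. If the rank is even, take the
reflection character. If the rank is odd, then either $W$ has type
$A$, $B$ or $D$ and maps onto some $\Sy_n$ with $n\geq3$, or
$W=W(E_7)\cong C_2\times\Sp_6(2)$, which has an irreducible character
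of degree $56$ \cite{Atlas}.
\end{proof}

The next result is the only place where the classification enters.

\begin{theorem}\label{simple}
Let $S$ be a nonabelian finite simple group. There are
$\theta\in\Irr(S)$ of even degree and a possibly reducible character
$\psi$ of $\Aut(S)$ such that
\[
1\leq[\psi_S,\theta]\leq\theta(1).
\]
\end{theorem}

\begin{proof}
(i) Suppose that $S$ is of Lie type, and that either $p=2$ or the rank
is at least $2$. Let $\psi$ be the permutation character of $\Aut(S)$
on the Sylow $p$-subgroups of $S$. Then $\psi_S=(1_B)^S$, and each
irreducible constituent $\theta$ of $\psi_S$ satisfies
$[\psi_S,\theta]=[1_B,\theta_B]\leq\theta(1)$. One of these
constituents has even degree: the Steinberg character, of degree
$|U|$, if $p=2$, and the one given by Lemma~\ref{borel} otherwise.

\smallskip
(ii) For the remaining groups it is enough to find $\theta\in\Irr(S)$
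of even degree with $\theta(1)\geq|\Out(S)|$. Indeed, the induced
character $\psi:=\theta^{\Aut(S)}$ restricts to $S$ as a sum of
$|\Out(S)|$ conjugates of $\theta$, one of which is $\theta$.

If $S$ is $\Al_n$ with $n\geq7$, a sporadic group, or the Tits group,
then $|\Out(S)|\leq2$ and any even degree will do. We found one above
for $\Al_n$, and each of the other groups has one by \cite{Atlas}.

\smallskip
(iii) Since $\Al_5\cong\PSL_2(5)\cong\SL_2(4)$ and
$\Al_6\cong\PSL_2(9)$, only the following groups of rank one are
left. Here $q=p^f$ is odd, $c:=\gcd(3,q+1)$, the group
$T=\langle t\rangle$ is cyclic, and $W=\{1,w\}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
S & |T| & t^w & |S:B| & |\Out(S)|\\ \hline
\PSL_2(q),\ q\geq7 & (q-1)/2 & t^{-1} & q+1 & 2f\\
\PSU_3(q),\ q\geq3 & (q^2-1)/c & t^{-q} & q^3+1 & 2cf\\
{}^2G_2(q),\ q\geq27 & q-1 & t^{-1} & q^3+1 & f
\end{array}
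\]
In every row $t^w\neq t$; for the second row, note that the $2$-part
of $|T|$ exceeds that of $q+1$. So there is a linear character
$\lambda$ of $T\cong B/U$ with $\lambda^w\neq\lambda$. View $\lambda$
as a character of $B$. As $S=B\cup BwB$ and $B\cap B^w=T$, Mackey's
formula shows that $\theta:=\lambda^S$ is irreducible. Its degree
$|S:B|$ is even and at least $|\Out(S)|$, because $q\geq3^f>2f$.
\end{proof}

Inducing $\psi$ carries this over to minimal normal subgroups.

\begin{proposition}\label{minimal}
Let $N$ be a nonabelian minimal normal subgroup of a finite group $G$.
There are $\varphi\in\Irr(N)$ and $\chi\in\Irr(G)$ such that $\chi(1)$
is even and $1\leq[\chi_N,\varphi]\leq\varphi(1)$.
\end{proposition}

\begin{proof}
Write $N=S_1\times\cdots\times S_k$ with each $S_i$ simple. Take
$\theta$ and $\psi$ from Theorem~\ref{simple} for $S:=S_1$, and put
$\varphi:=\theta\times1_{S_2}\times\cdots\times1_{S_k}$. Regard $\psi$
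as a character of $H:=\bN_G(S)$ through the conjugation map
$H\to\Aut(S)$, whose kernel contains $S_2,\ldots,S_k$.

The restriction $(\psi^G)_N$ is the sum of the conjugates
$(\psi_N)^g$, one for each coset $Hg$. If $g\notin H$, then
$(\psi_N)^g$ has $S$ in its kernel and so does not contain $\varphi$.
Therefore $[(\psi^G)_N,\varphi]=[\psi_S,\theta]$, which lies between
$1$ and $\theta(1)=\varphi(1)$. Let $\chi$ be any irreducible
constituent of $\psi^G$ lying over $\varphi$. It satisfies the
required inequalities, and $\chi(1)$ is a multiple of the even number
$\varphi(1)$ by Clifford's theorem.
\end{proof}

\section{Normal Sylow $2$-subgroups - Theorems~\ref{main} and
\ref{count}}\label{section-main}

Here is the lemma that replaces extendibility.

\begin{lemma}\label{twist}
Let $N$ be a normal subgroup of a finite group $G$ with $N\leq G'$.
Suppose that $\chi\in\Irr(G)$ and $\varphi\in\Irr(N)$ satisfy
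$1\leq[\chi_N,\varphi]\leq\varphi(1)$. Then $n_1(G)\leq d\,n_d(G)$,
where $d:=\chi(1)$.
\end{lemma}

\begin{proof}
The group of linear characters of $G$ acts on $\Irr(G)$ by
multiplication. Let $\Lambda$ be the stabilizer of $\chi$. Each
$\lambda\in\Lambda$ is trivial on $N$, and is a constituent of
$\chi\overline{\chi}$ since
$[\chi\overline{\chi},\lambda]=[\chi,\lambda\chi]=1$. By Clifford's
theorem, $\chi_N$ is $e:=[\chi_N,\varphi]$ times the sum of the
distinct $G$-conjugates of $\varphi$, say $r$ in number. Hence
\[
|\Lambda|\leq[(\chi\overline{\chi})_N,1_N]=[\chi_N,\chi_N]
=e^2r\leq er\varphi(1)=d.
\]
The orbit of $\chi$ thus consists of $n_1(G)/|\Lambda|\geq n_1(G)/d$
irreducible characters of degree $d$.
\end{proof}

We can now establish the two theorems of the introduction, which we
state together.

\begin{theorem}
Let $G$ be a finite group with no normal Sylow $2$-subgroup. Then
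$n_1(G)\leq d\,n_d(G)$ for some even integer $d\geq2$, and
$\acd_2(G)\geq4/3$.
\end{theorem}

\begin{proof}
We prove the first assertion by induction on $|G|$. As $G$ is
nonabelian, it has a minimal normal subgroup $N\leq G'$. We have
$n_1(G/N)=n_1(G)$, and $n_d(G/N)\leq n_d(G)$ for all $d$. So we may
assume that $G/N$ has a normal Sylow $2$-subgroup, that is,
$PN\unlhd G$ for a Sylow $2$-subgroup $P$ of $G$. If $N$ is
nonabelian, Proposition~\ref{minimal} and Lemma~\ref{twist} give the
assertion.

Suppose that $N$ is abelian. It is not a $2$-group, since otherwise
$P=PN\unlhd G$, and so it has odd order. Put $H:=\bN_G(P)<G$. Then
$G=NH$ by the Frattini argument. The subgroup $N\cap H$ is proper in
$N$ and is normalized by both $N$ and $H$, so it is trivial. In
particular $\bC_N(P)=1$, and coprime action gives $N=[N,P]$. Thus $P$
fixes no nonprincipal irreducible character of $N$.

Since $H$ complements $N$, the restriction of $(1_H)^G$ to $N$ is the
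regular character. Choose $1_N\neq\varphi\in\Irr(N)$ and an
irreducible constituent $\chi$ of $(1_H)^G$ lying over $\varphi$. Then
$[\chi_N,\varphi]=1$, so $\chi_N$ is a sum of $\chi(1)$ distinct
nonprincipal linear characters. The $2$-group $P$ permutes them
without fixed points, and hence $\chi(1)$ is even. Lemma~\ref{twist}
now completes the induction.

Finally, $3m-4\geq m$ for every $m\geq2$. With $d$ as in the first
assertion, we obtain
\[
\sum_{\eta\in\Irr_2(G)}\bigl(3\eta(1)-4\bigr)
\geq -n_1(G)+d\,n_d(G)\geq0,
\]
which says that $\acd_2(G)\geq4/3$.
\end{proof}

\end{document}
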